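\documentclass{scrartcl}
\usepackage{mathtools,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem*{theoremN}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definitionI}{Definition}

\newcommand{\E}[1]{\mathbb{E}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spaces}{\mathcal{S}}
\newcommand{\AlgV}{\mathrm{Alg}_{\E{V}}(\underline{\Spaces})}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\Disk}{\mathrm{Disk}}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\colim}{colim}

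\title{A short proof of the equivariant recognition principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $V$ a finite dimensional real $G$-representation.
Juran proved that group-like $\E{V}$-algebras in genuine $G$-spaces are the same
as $V$-connective based $G$-spaces. We deduce this from the non-equivariant
recognition principle by induction on the order of $G$. The main point is that
the $G$-fixed points of the $V$-fold delooping of an algebra $A$ are an ordinary
iterated delooping of a quotient of $A^G$. No equivariant approximation or
splitting theorem is used, and the case of nonabelian Poincar\'e duality that we
need is proved along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Every arrangement of small disks in $\R^k$ gives a way of multiplying $k$-fold
loops, so that $\Omega^kX$ is an algebra over the little disks operad $\E{k}$.
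The theory of operads began with the discovery that the existence of inverses is
all that distinguishes these algebras from the others
\cite{bv73,may72,seg73}; see also \cite[Sec.~5.2.6]{lur17}.

\begin{theoremN}[Classical recognition principle]
Let $k\ge1$, and let $B^k$ be the left adjoint of the functor $\Omega^k$ from
based spaces to $\E{k}$-algebras in spaces. If $\pi_0(A)$ is a group, then the
unit $A\to\Omega^kB^kA$ is an equivalence.
\end{theoremN}

For $k=0$ an algebra is a based space, both functors are the identity, and no
hypothesis is needed.

Now let $G$ be a finite group and $V$ a finite dimensional real
$G$-representation. The $V$-fold loop space $\Omega^VX=\map_*(S^V,X)$ of a based
genuine $G$-space is an algebra over the $G$-operad $\E{V}$ of little disks in
$V$. The $H$-fixed points of any $\E{V}$-algebra form an
$\E{\dim V^H}$-algebra, which suggests the following conditions.

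\begin{definitionI}
An $\E{V}$-algebra $A$ is \emph{group-like} if the monoid $\pi_0(A^H)$ is a group
whenever $V^H\neq0$. A \emph{group completion} of $A$ is a map that is initial
among maps from $A$ to group-like algebras.
\end{definitionI}

\begin{definitionI}
A based $G$-space $X$ is \emph{$V$-connective} if each $X^H$ is
$(\dim V^H-1)$-connected. A \emph{$V$-connective cover} of $X$ is a map that is
terminal among maps from $V$-connective based $G$-spaces to $X$.
\end{definitionI}

Our purpose is to give a simpler proof of the following theorem of Juran
\cite{jur25}.

\begin{thmx}[Recognition principle]\label{thm:A}
The functor $\Omega^V\colon\Spaces^G_*\to\AlgV$ has a left adjoint $B^V$ with the
following properties.
\begin{itemize}
\item The unit $\eta\colon A\to\Omega^VB^VA$ is always a group completion. It is
an equivalence exactly when $A$ is group-like.
\item The counit $\varepsilon\colon B^V\Omega^VX\to X$ is always a $V$-connective
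cover. It is an equivalence exactly when $X$ is $V$-connective.
\end{itemize}
Thus $\Omega^V$ and $B^V$ restrict to inverse equivalences between $V$-connective
based $G$-spaces and group-like $\E{V}$-algebras.
\end{thmx}

The second theorem of \cite{jur25} is the special case of a free algebra.

\begin{thmx}[Approximation theorem]\label{thm:B}
The natural map from the free $\E{V}$-algebra on a based $G$-space $X$ to
$\Omega^V\Sigma^VX$ is a group completion.
\end{thmx}

Earlier work proceeds from approximation to recognition. Hauschild \cite{hau80}
proved an approximation theorem for $V^G\neq0$. Rourke and Sanderson \cite{rs00}
reproved it and also treated $G$-connected $X$ for arbitrary $V$. Guillou and May
\cite{gm17} derived the corresponding cases of Theorem~\ref{thm:A}. For the sign
representation of $C_2$ there are versions due to Stiennon \cite{sti13} and Moi
\cite{moi20}. The only earlier proof of the full statement that we know is
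Juran's. He builds two auxiliary $G$-operads and computes free algebras and group
completions for them. He then obtains Theorem~\ref{thm:B} from Hauschild's
approximation theorem, Hauschild's splitting theorem \cite{hau77}, and the
nonabelian Poincar\'e duality of Horev, Klang and Zou \cite{hkz24}.
Theorem~\ref{thm:A} follows by monadicity, using the result of Costenoble and
Waner \cite{cw91} that $\Omega^V$ preserves geometric realizations of
$V$-connective spaces.

The proof below assumes none of these results and needs no auxiliary operads. It
does not distinguish the cases $V^G=0$ and $V^G\neq0$. Its inputs are the
classical recognition principle, equivariant handle decompositions, and the
general facts about disks and free algebras listed in Section~\ref{sec:prelim}.

\subsection*{Proof strategy}

Let $A$ be group-like, and put $X=B^VA$ and $k=\dim V^G$. The main task is to
show that $\eta$ is an equivalence, and by induction on $|G|$ only
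$\eta^G\colon A^G\to(\Omega^VX)^G$ is in question. Stacking concentric tubes
around $V^G$ makes the two spaces
\[
 R=\Bigl(\int_{V\setminus V^G}A\Bigr)^G
 \qquad\text{and}\qquad
 R'=\map^G_*\bigl((V\setminus V^G)^+,X\bigr)
\]
into monoids, which act on the source and the target of $\eta^G$, respectively.
We prove three statements about these actions.
\begin{enumerate}
\item The monoid $R'$ is group-like, and the homotopy orbits of its action are
$\Omega^kX^G$. This is seen in polar coordinates.
\item The homotopy orbits $(A^G)_{hR}$ form an $\E{k}$-algebra with $k$-fold
delooping $X^G$. This holds for \emph{all} algebras and can be checked on free
ones. There, passing to orbits just deletes the points of a configuration that
lie off $V^G$.
\item The map $R\to R'$ is an equivalence. This follows from the inductive
hypothesis by cutting $V\setminus V^G$ into disks.
\end{enumerate}
By (1), (2) and the classical theorem, $\eta^G$ is an equivalence on homotopy
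orbits. By (1) and (3), the same group acts on both sides. Hence $\eta^G$ is an
equivalence.

Several of the ideas are borrowed. For $V^G=0$ the action of $R$ appears in work
of Levy \cite[Cor.~2.2]{lev22}, and combining it with nonabelian Poincar\'e
duality is a key idea of \cite{jur25}. Sorting the points of an invariant
configuration by isotropy goes back at least to \cite{hau80,rs00}, and resolving
by free algebras to \cite{may72}. The handle induction in (3) follows
\cite{af15,hkz24}, except that in place of excision we use the contractibility of
an infinite join, as in Milnor's construction of universal bundles. The saving
comes from (2): once the action is divided out, the question of group completion
is a non-equivariant one.

\section{Preliminaries}\label{sec:prelim}

Choose an invariant inner product on $V$ and write $V=\R^k\oplus W$ with
$\R^k=V^G$. Categories are $\infty$-categories, and colimits and fibres are
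homotopy colimits and homotopy fibres. We write $\Spaces$ for the category of
spaces and $\Spaces^G$ for that of presheaves on the orbit category of $G$, so
that taking fixed points preserves colimits. Spaces of equivariant maps are
denoted by $\map^G$. All manifolds, unless said to be compact, are interiors of
compact smooth $G$-manifolds, possibly with corners. Their one-point
compactifications $M^+$ are therefore finite based $G$-CW complexes \cite{ill78}.

\subsection{Framed disks and \texorpdfstring{$\E{V}$}{EV}-algebras}

Let $\Man$ be the category of $G$-manifolds $M$ with a $V$-framing
$TM\cong M\times V$. A morphism is an equivariant open embedding together with a
homotopy from its derivative, read in the framings, to the identity. Disjoint
union makes $\Man$ symmetric monoidal. A \emph{disk} is a finite disjoint union
of manifolds $G\times_HU$ with $U$ an $H$-representation. Framed disks span a
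full subcategory $\Disk\subset\Man$, and each is equivalent to $T\times V$ for a
finite $G$-set $T$.

As in \cite{jur25}, an $\E{V}$-algebra in $G$-spaces is meant in the sense of
Horev \cite{hor19} and Nardin--Shah \cite{ns22}: it is a $G$-symmetric monoidal
functor from the $G$-category of $V$-framed disks to the $G$-category
$\underline{\Spaces}$ of $G$-spaces. An algebra $A$ has an underlying $G$-space,
also written $A$. By taking $G$-fixed points it gives a symmetric monoidal
functor
\[
 F_A\colon\Disk\longrightarrow(\Spaces,\times),\qquad
 F_A(T\times V)=\map^G(T,A).
\]
We use the following foundational facts.
\begin{enumerate}
\item[(F1)] Evaluation at the centres is a natural equivalence
$\map_{\Man}(T\times V,M)\simeq\Conf_T(M)$, where $\Conf_T(M)$ is the space of
equivariant injections $T\to M$ \cite[Sec.~3]{hor19}, \cite{zou23}.
\item[(F2)] The forgetful functor $\AlgV\to\Spaces^G$ is conservative and
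preserves geometric realizations. It has a left adjoint $\Free$, which commutes
with restriction to subgroups \cite[Thm.~4.3.4, Thm.~5.1.4, Cor.~5.1.5]{ns22}. In
particular, the bar resolution presents every algebra as a geometric realization
of free algebras.
\item[(F3)] For $A=\Free Y$, the map $Y\to A$ exhibits $F_A$ as the left Kan
extension of $T\mapsto\map^G(T,Y)$ along the functor $T\mapsto T\times V$ from
the groupoid of finite $G$-sets to $\Disk$. This is the usual formula for a free
algebra, read on $G$-fixed points \cite[Sec.~4.3]{ns22},
\cite[Lem.~3.45]{llp25}.
\end{enumerate}

\subsection{Factorization homology, loop spaces and deloopings}

We extend $F_A$ to $\Man$ by left Kan extension:
\[
 F_A(M)=\colim_{D\in\Disk_{/M}}F_A(D).
\]
These are the $G$-fixed points of the factorization homology $\int_MA$. Since
$\Disk_{/M\sqcup M'}\simeq\Disk_{/M}\times\Disk_{/M'}$, the extension is
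symmetric monoidal, and it has the universal property of a Kan extension among
symmetric monoidal functors \cite[Sec.~3.1.3]{lur17}. By (F1) and (F3),
\begin{equation}\label{eq:free}
 F_{\Free Y}(M)\simeq
 \coprod_{[T]}\bigl(\Conf_T(M)\times\map^G(T,Y)\bigr)_{h\Aut(T)}.
\end{equation}
This is the space of finite invariant subsets of $M$ with an equivariant
labelling in $Y$. Embeddings push configurations forward, and the monoidal
structure takes their union.

For a based $G$-space $X$, extension by the base point makes
\[
 \Gamma_X(M)=\map^G_*(M^+,X)
\]
a symmetric monoidal functor on $\Man$. The algebra $\Omega^VX$ is defined by the
same formula on disks, for all subgroups at once \cite[Def.~6.2.1]{hkz24}. So
$F_{\Omega^VX}$ and $\Gamma_X$ agree on $\Disk$, and we obtain a symmetric
monoidal transformation
\[
 \delta\colon F_{\Omega^VX}\longrightarrow\Gamma_X.
\]
The algebra $\Omega^VX$ is group-like, because for $V^H\ne0$ the product on its
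$H$-fixed points is concatenation of loops.

\begin{lemma}\label{lem:B}
The functor $\Omega^V$ has a left adjoint $B^V$, which takes $V$-connective
values and satisfies $B^V\Free Y\simeq\Sigma^VY_+$. Both $B^V$ and the unit
$\eta$ commute with restriction to subgroups.
\end{lemma}

\begin{proof}
The functor $\map(A,\Omega^V-)$ is corepresented by the $V$-connective space
$\Sigma^VY_+$ if $A=\Free Y$. By (F2), it is corepresented in general by a
geometric realization of such spaces, which is again $V$-connective. The map
$B^V\res A\to\res B^VA$ adjoint to $\res\eta$ is an equivalence for free $A$.
Both sides preserve geometric realizations, so it is always an equivalence.
\end{proof}

\begin{lemma}\label{lem:conn}
If $X$ is $V$-connective and $Z\times\R$ admits a $V$-framing, then
$\map^G_*(Z^+,X)$ is connected.
\end{lemma}

\begin{proof}
Apart from the base point, the cells $G/H\times D^j$ of $Z^+$ satisfy
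$j\le\dim Z^H=\dim V^H-1$. In this range $\pi_j(X^H)=0$, so any map can be
contracted cell by cell.
\end{proof}

\section{Delooping group-like algebras}

We first construct the actions described in the introduction, and then prove the
three statements made there.

\subsection{Dividing out the radial action}

\begin{construction}\label{con:Phi}
Consider smooth increasing embeddings of copies of $(0,\infty)$ into
$(0,\infty)$, and of one copy of $[0,\infty)$ and copies of $(0,\infty)$ into
$[0,\infty)$. We require the images to be disjoint, and embeddings of
$[0,\infty)$ to be linear near $0$. These spaces have contractible components,
indexed by the orderings of the open intervals. So they form a model of the
two-coloured operad for a monoid acting on a module.

In polar coordinates $\rho\theta\in W$, with $\rho\geq0$ and $\theta\in S(W)$,
such an embedding $f$ gives the equivariant embedding
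$\rho\theta\mapsto f(\rho)\theta$. Its derivative is a positive scalar on
$\R\theta$ and a positive scalar on $\theta^\perp$. Bundle automorphisms of this
form make up a convex group. Homotopies within that group therefore frame the
embeddings, uniquely up to contractible choice and compatibly with composition.
Thus $W\setminus0$ is a monoid in $W$-framed $G$-manifolds, and $W$ is a module
over it.

Let $F\colon\Man\to\Spaces$ be symmetric monoidal. Little disks in $\R^k$ make
$N\mapsto F(\R^k\times N)$ a symmetric monoidal functor from $W$-framed
$G$-manifolds to $\E{k}$-algebras. Hence
\[
 RF=F(V\setminus V^G)
\]
is a monoid in $\E{k}$-algebras, acting on the $\E{k}$-algebra $F(V)$. We define
an $\E{k}$-algebra, naturally in $F$, by the bar construction
\[
 \Phi F=F(V)_{hRF}=\bigl|\,[n]\mapsto F(V)\times(RF)^n\,\bigr|.
\]
Products and geometric realizations of $\E{k}$-algebras are formed in spaces, so
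the underlying space of $\Phi F$ is the usual homotopy orbit space.
\end{construction}

If $W=0$, then $RF$ is a point and $\Phi F=F(V)$. The arguments below include
this case.

\subsection{The orbits for a loop space}

Restriction to fixed points is a symmetric monoidal transformation from
$\Gamma_X$ to the functor $M\mapsto\map_*((M^G)^+,X^G)$, which sends
$V\setminus V^G$ to a point. Applying $\Phi$ gives a natural map of
$\E{k}$-algebras
\[
 r\colon\Phi\Gamma_X\longrightarrow\Omega^kX^G.
\]

\begin{proposition}\label{prop:loop}
If $X$ is $V$-connective, then the monoid $R\Gamma_X$ is group-like and $r$ is an
equivalence.
\end{proposition}

\begin{proof}
The space $L=\map^G_*((\R^k\times S(W))^+,X)$ is connected by
Lemma~\ref{lem:conn}. The projection $\R^k\times S(W)\to\R^k$ induces a map
$c\colon\Omega^kX^G\to L$. Regard the radius $\rho\in[0,\infty]$ as a path
parameter. Then a point of $R\Gamma_X$ is a based loop in $L$, and a point of
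$\Gamma_X(V)$ is a point $q\in\Omega^kX^G$ together with a path from $c(q)$ to
the base point of $L$. The product and the action concatenate paths.

So $R\Gamma_X=\Omega L$ is group-like. The fibre of $\Gamma_X(V)\to\Omega^kX^G$
over $q$ is the space of paths from $c(q)$ to the base point. It is nonempty,
hence an $\Omega L$-torsor, and its homotopy orbits are contractible. Colimits of
spaces commute with base change, so these homotopy orbits are the fibre of $r$
over $q$.
\end{proof}

\subsection{The orbits for an arbitrary algebra}

For an algebra $A$ with delooping $X=B^VA$, let $\alpha$ be the composite
\[
 \alpha\colon F_A\xrightarrow{\ F_\eta\ }F_{\Omega^VX}
 \xrightarrow{\ \delta\ }\Gamma_X.
\]
Its value on $V$ is $\eta^G$.

\begin{proposition}\label{prop:fixed}
For every $\E{V}$-algebra $A$, the map
\[
 B^k\Phi F_A\longrightarrow(B^VA)^G
\]
adjoint to $r\circ\Phi\alpha$ is an equivalence.
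\end{proposition}

\begin{proof}
Both sides preserve geometric realizations in $A$. Indeed, $B^k$, $B^V$ and
$(-)^G$ preserve colimits, while $\Phi F_A$ is built from the spaces $A^H$ by
finite products and colimits. By (F2) we may therefore assume that $A=\Free Y$.

Let $C$ be the free $\E{k}$-algebra on the unbased space $Y^G$. Under
\eqref{eq:free}, the $\E{k}$-map $C\to F_A(V)$ extending $Y^G\to A^G$ is the
inclusion of the summands on which $G$ acts trivially on $T$. These are the
configurations contained in $V^G$. Consider the map of modules that it generates,
\[
 C\times RF_A\longrightarrow F_A(V).
\]
This map pushes a configuration in $V\setminus V^G$ outwards, say by
$\rho\mapsto\rho+1$, and then adds a configuration in $V^G$. Through
$\rho\mapsto\rho+s$, $0\le s\le1$, it is homotopic to the map that simply takes
the union. The latter is an equivalence, since
\begin{align*}
 \Conf_T(V)&=\Conf_{T^G}(V^G)\times\Conf_{T\setminus T^G}(V\setminus V^G),\\
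 \Aut(T)&=\Aut(T^G)\times\Aut(T\setminus T^G).
\end{align*}
So $F_A(V)$ is the free $RF_A$-module on $C$, and the $\E{k}$-map $C\to\Phi F_A$
is an equivalence.

The map in the statement now goes from $B^kC=\Sigma^kY^G_+$ to
$(\Sigma^VY_+)^G=\Sigma^kY^G_+$. Its adjoint $Y^G\to\Omega^k\Sigma^kY^G_+$ sends
$y$ to the restriction to $S^k\subset S^V$ of $\eta(y)=(v\mapsto v\wedge y)$.
Hence it is the identity.
\end{proof}

\subsection{Cutting along walls}

In this subsection $X$ is $V$-connective. We prove the case of nonabelian
Poincar\'e duality \cite[Thm.~4.0.1]{hkz24} that compares the two monoids.

\begin{lemma}\label{lem:walls}
Let $M\in\Man$, and let $Z\times(0,1)\subset M$ be an equivariant open embedding
such that every $Z\times[a,b]$ is closed in $M$. For a nonempty finite set
$I\subset(0,1)$ put $M_I=M\setminus(Z\times I)$. If $\delta$ is an equivalence on
every $M_I$, then it is an equivalence on $M$.
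\end{lemma}

\begin{proof}
Order the sets $I$ by reverse inclusion. It suffices to show that
$\colim_IF(M_I)\to F(M)$ is an equivalence both for $F=F_A$, with $A$ any
algebra, and for $F=\Gamma_X$.

A finite configuration misses some wall $Z\times\{t\}$. So the open sets
$\Conf_T(M_{\{t\}})$ cover $\Conf_T(M)$, and their finite intersections are the
$\Conf_T(M_I)$. A space is the colimit of the finite intersections of an open
cover \cite[Thm.~A.3.1]{lur17}. By (F1) we get
$\colim_I\map(-,M_I)\simeq\map(-,M)$ as presheaves on $\Disk$. The Kan extension
$F_A(M)$ is a colimit-preserving functor of the presheaf $\map(-,M)$, which
proves the claim for $F_A$.

The collar makes the inclusion $\bigvee_{t\in I}Z^+\to M^+$ a based
$G$-cofibration, with quotient $M_I^+$. This gives fibre sequences, natural in
$I$,
\[
 \Gamma_X(M_I)\longrightarrow\Gamma_X(M)\longrightarrow
 \prod_{t\in I}\map^G_*(Z^+,X).
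\]
The fibre of the first map over $f$ is thus $\prod_{t\in I}P_t$, where $P_t$ is
the space of null-homotopies of $f$ on $(Z\times\{t\})^+$. Each $P_t$ is nonempty
by Lemma~\ref{lem:conn}. The fibre of $\colim_I\Gamma_X(M_I)\to\Gamma_X(M)$ over
$f$ is $\colim_I\prod_{t\in I}P_t$, which is the join of all the $P_t$. A join of
$m$ nonempty spaces is $(m-2)$-connected, so this infinite join is contractible.
\end{proof}

We use Wasserman's handle decompositions \cite[Sec.~4]{was69}. For a finite group
$H$, every closed smooth $H$-manifold $N$ has a filtration
$\emptyset=N_0\subset\dots\subset N_m=N$ by compact $H$-manifolds in which $N_i$
is obtained from $N_{i-1}$ by attaching a handle $H\times_K(D(U_1)\times D(U_2))$
along $H\times_K(S(U_1)\times D(U_2))$. Here the subgroup $K\le H$ and the
orthogonal $K$-representations $U_1,U_2$ depend on $i$.

\begin{proposition}\label{prop:duality}
The map $\delta$ is an equivalence on $V\setminus V^G$.
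\end{proposition}

\begin{proof}
Call a $G$-manifold \emph{good} if $\delta$ is an equivalence on it for every
$V$-framing. Disks are good, and so are finite disjoint unions of good manifolds.
We show by induction on $\dim N$ that $G\times_H(N\times U)$ is good for every
subgroup $H$, closed $H$-manifold $N$ and $H$-representation $U$, starting with
$N=\emptyset$. This suffices, as $V\setminus V^G\cong S(W)\times\R^{k+1}$.

Choose a handle decomposition of $N$ and put $M_i=G\times_H(\inter N_i\times U)$.
Then $M_0$ is empty. Suppose that $M_{i-1}$ is good, and let
\[
 Z=G\times_K\bigl(S(U_1)\times\inter D(U_2)\times U\bigr).
\]
The radial coordinate of $D(U_1)$ in the $i$-th handle gives an embedding
$Z\times(0,1)\subset M_i$ as in Lemma~\ref{lem:walls}. Removing finitely many
walls, at least one, leaves a disjoint union of the following pieces.
\begin{itemize}
\item The part inside the innermost wall is a disk.
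\item The part between two consecutive walls is diffeomorphic to
$G\times_K\bigl(S(U_1)\times(\R\oplus U_2\oplus U)\bigr)$. It is good because
$\dim S(U_1)<\dim N$.
\item The remaining part is $M_{i-1}$ with an outer collar on the attaching
region. Absorbing the collar gives an equivariant diffeomorphism with $M_{i-1}$.
\end{itemize}
(If $U_1=0$, then $Z$ is empty and $M_i$ is already the disjoint union of a disk
and $M_{i-1}$.) By Lemma~\ref{lem:walls}, $M_i$ is good. Hence so is
$M_m=G\times_H(N\times U)$.
\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:unit}
If $A$ is group-like, then $\eta\colon A\to\Omega^VB^VA$ is an equivalence.
\end{theorem}

\begin{proof}
Put $X=B^VA$, which is $V$-connective. Restrictions of $A$ are group-like. By
induction on $|G|$ and Lemma~\ref{lem:B}, we may assume that $\eta^H$ is an
equivalence for all proper subgroups $H$.

If $T\times V$ embeds in $V\setminus V^G$, then $T^G=\emptyset$, so
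$\map^G(T,\eta)$ is an equivalence. Therefore $F_\eta$ is an equivalence on
$V\setminus V^G$. By Proposition~\ref{prop:duality}, the map of monoids
$R\alpha\colon RF_A\to R\Gamma_X$ is an equivalence. Both monoids are then
group-like by Proposition~\ref{prop:loop}, so the rows of the diagram
\[
\begin{tikzcd}
 A^G \ar[r] \ar[d,"\eta^G"'] & \Phi F_A \ar[r] \ar[d,"\Phi\alpha"]
   & B(RF_A) \ar[d,"\simeq"] \\
 (\Omega^VX)^G \ar[r] & \Phi\Gamma_X \ar[r] & B(R\Gamma_X)
\end{tikzcd}
\]
are fibre sequences. It remains to see that $\Phi\alpha$ is an equivalence.

Proposition~\ref{prop:fixed} identifies $r\circ\Phi\alpha$ with the unit
$\Phi F_A\to\Omega^kB^k\Phi F_A$. If $k\ge1$, then the monoid $\pi_0(\Phi F_A)$
is a quotient of the group $\pi_0(A^G)$, and hence a group. So this unit is an
equivalence, by the classical recognition principle for $k\geq1$ and trivially
for $k=0$. Since $r$ is an equivalence by Proposition~\ref{prop:loop}, so is
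$\Phi\alpha$.
\end{proof}

\section{The recognition principle}

To deal with the counit we need one more consequence of
Proposition~\ref{prop:loop}.

\begin{lemma}\label{lem:cons}
A map $f\colon X\to X'$ of $V$-connective based $G$-spaces is an equivalence if
$\Omega^Vf$ is.
\end{lemma}

\begin{proof}
By induction on $|G|$, we may assume that $f^H$ is an equivalence for all proper
subgroups $H$. Then $\Gamma_X\to\Gamma_{X'}$ is an equivalence on
$V\setminus V^G$, whose isotropy groups are proper. It is an equivalence on $V$
by hypothesis, and hence after applying $\Phi$. By Proposition~\ref{prop:loop},
$\Omega^kf^G$ is an equivalence. As the source and target of $f^G$ are
$(k-1)$-connected, $f^G$ is an equivalence too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:B} provides the adjunction. Since $V$-fold loop spaces are
group-like, Theorem~\ref{thm:unit} shows that $\eta_A$ is an equivalence exactly
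when $A$ is group-like. In particular $\eta_{\Omega^VX}$ is an equivalence for
every $X$, and by the triangle identity so is $\Omega^V\varepsilon_X$. The source
of $\varepsilon_X$ is $V$-connective. By Lemma~\ref{lem:cons}, $\varepsilon_X$ is
therefore an equivalence exactly when $X$ is $V$-connective. This gives the
equivalence of categories.

For the universal properties, let $A$ and $X$ be arbitrary. Let $A'$ be
group-like and $X'$ be $V$-connective, corresponding to each other under the
equivalence. Consider
\begin{gather*}
 \map(B^VA,X')\xrightarrow{\ \Omega^V\ }\map(\Omega^VB^VA,A')
   \xrightarrow{\ \eta^*\ }\map(A,A'),\\
 \map(A',\Omega^VX)\xrightarrow{\ B^V\ }\map(X',B^V\Omega^VX)
   \xrightarrow{\ \varepsilon_*\ }\map(X',X).
\end{gather*}
In each line the composite is an equivalence by adjunction, and the first map is
one by the equivalence of categories. So $\eta^*$ and $\varepsilon_*$ are
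equivalences. That is, $\eta$ is a group completion and $\varepsilon$ is a
$V$-connective cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Left adjoints compose, so $B^V$ takes the free algebra on a based $G$-space $X$
to $\Sigma^VX$. The map in question is then the unit $\eta$, and
Theorem~\ref{thm:A} applies.
\end{proof}

\begin{remark}
Applied to the restrictions of $A$, Proposition~\ref{prop:fixed} describes all
fixed points of the delooping of an arbitrary algebra:
\[
 (B^VA)^H\simeq B^{\dim V^H}\bigl((A^H)_{hR_H}\bigr),\qquad
 R_H=\Bigl(\int_{V\setminus V^H}A\Bigr)^H.
\]
For the sign representation of $H=C_2$, the monoid $R_H$ is the underlying monoid
of $A$. We recover the familiar description of the fixed points of the
classifying space of a monoid with anti-involution as a one-sided bar
construction; compare \cite{sti13,moi20}.
\end{remark}

\end{document}
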